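\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Self-Consistent Transferability of Norm-Conserving Pseudopotentials in the Generalized Gradient Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how closely a separable norm-conserving pseudopotential with a partial core can follow the self-consistent all-electron atom in spherical, spin-unpolarized environments. The pseudo partial waves are prescribed, and the all-electron core may relax inside the core sphere. Under explicit regularity conditions, ghost-free projectors that make the energy exact through second order exist if and only if one finite matrix inequality holds. For the PW91 and PBE functionals, the same inequality allows the entire error, with any finite number of its derivatives, to be made arbitrarily small over a fixed range of configurations. The inequality can be met by a suitable choice of nodeless pseudo-orbitals and partial core. The results are analytic and give no bound on the plane-wave cutoff.
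\end{abstract}

The nonlinear coupling of core and valence electrons is a long-standing limit on the accuracy of pseudopotentials. Juan, Kaxiras and Gordon [1] studied it in the generalized gradient approximation (GGA). They found that the partial core of Louie, Froyen and Cohen [2] brought four $sp$-bonded solids close to all-electron results, and they suggested core relaxation as the source of the remaining error. Fuchs et al.\ [3] later found the correction to be about as important in the GGA as in the local density approximation (LDA). These numerical studies leave open when a given partial core is sufficient, and how much of the remaining error can be removed.

Norm conservation [4] makes the total energy correct to first order in changes of configuration. Its extensions [5]--[7] improve the scattering in a fixed screening potential, but do not control the self-consistent response. Teter [8] proposed to match the second order as well, that is, the chemical hardness, by fitting the partial core. Filippetti et al.\ [9] developed the self-consistent form of this test. Other workers have tuned the freedom in the separable form [10], or fitted many configurations at once [11]. Teter's model core is used in current tables [12]. On the rigorous side, Canc\`es and Mourad [13] proved the existence of optimal semilocal norm-conserving pseudopotentials in the Hartree model. To our knowledge, no construction in the norm-conserving format has been shown to give the self-consistent energy beyond first order. The projector augmented-wave method and its relaxed-core version [14] do so by adding nonlinear one-center terms to the functional.

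Here we keep the usual format: a local potential, finitely many projectors and a fixed partial core. We obtain a necessary and sufficient condition for second-order exactness, show how the partial core enters it, and prove that for PW91 [15] and PBE [16] there is no further obstruction near the reference configuration.

We use Hartree units and one real radial valence orbital $u_l$ in each channel $l=0,\dots,m-1$. Occupations are absorbed in the orbitals, so the valence density is $\rho=\sum_lu_l^2$. Integrals run over the sphere $r\le r_c$, with volume element $4\pi r^2dr$. Orbitals belong to the Sobolev space $H^1$ of their channel. They are called smooth if $r^{-l}u_l$ is a smooth function of $r^2$. We write $X_c$ for the smooth functions that vanish near $r_c$.

A spherical environment interacts with the sphere only through the $d=2m$ numbers
\begin{equation}
z(u)=(b,q),\qquad b_l=u_l(r_c),\qquad q_l=\int u_l^2 .
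\end{equation}
Let $W(z)$ be the stationary all-electron energy of the sphere at given $z$, in the spirit of the atomic sphere approximation [17]. The core may be a rigid density, or it may consist of relaxing orbitals confined to the sphere. We assume only that $W$ is smooth near a reference point $\bar z$, and write $\nabla W(\bar z)=(g,\varepsilon)$. The $\varepsilon_l$ are the eigenvalues, and the $g_l$ fix the slopes at $r_c$. The total energy is the stationary value over $z$ of
\begin{equation}\label{glue}
W(z)+W_{\rm out}(z;\lambda).
\end{equation}
Here $\lambda$ stands for the occupations, a radial potential outside the sphere, the radius of a Wigner--Seitz cell, and so on. A pseudopotential replaces $W$ by its own sphere energy $\tilde W$ and leaves $W_{\rm out}$ unchanged. The single function $\tilde W-W$ therefore controls the error in all such environments.

We start from any smooth norm-conserving pseudopotential with partial core $\tilde n_c\ge0$. Its nonlocal parts $U_l$ have projectors in $X_c$, so $r_c$ lies slightly beyond the matching radii. Its reference orbitals $\bar u_l$ are positive for $r>0$, have $z(\bar u)=\bar z$, and are stationary with multipliers $(g,\varepsilon)$. The total reference density $\bar n=\tilde n_c+\bar\rho$ is positive. Let $e(n,p)$, with $p=dn/dr$, be the exchange-correlation energy density; it is smooth and even in $p$. With $\sigma=\rho-\bar\rho$, the energy of the pseudo sphere is
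\begin{align}
{\cal E}(u)&={\rm const}+\sum_lH_l(u_l)+\tfrac12D(\sigma,\sigma)+\int R,\label{energy}\\
H_l(v)&=\langle v,U_lv\rangle+\int\Big[\tfrac12v'^2+\Big(\tfrac{l(l+1)}{2r^2}+V_{ion}+V_H[\bar\rho]+e_n\Big)v^2+e_p\,(v^2)'\Big],\nonumber\\
R&=e(\bar n+\sigma,\bar n'+\sigma')-e-e_n\sigma-e_p\sigma' .\nonumber
\end{align}
Here $D$ is the Coulomb form, subscripts on $e$ denote derivatives, and omitted arguments are $(\bar n,\bar n')$. The constant is fixed by ${\cal E}(\bar u)=W(\bar z)$. The $H_l$ are the quadratic forms of the screened Hamiltonian. Changing the partial core and unscreening again, as in Refs.\ [1] and [2], alters $R$ and leaves the $H_l$ fixed.

Let $Jv=(v_l(r_c),\,2\langle\bar u_l,v_l\rangle)_l$ be the linearization of $z$. The second-order term of ${\cal E}-g\cdot b-\varepsilon\cdot q$ at $\bar u$ is
\begin{align}
A(v)&=h(v)+2{\cal K}(\bar u\cdot v),\qquad h(v)=\sum_l\big[H_l(v_l)-\varepsilon_l\langle v_l,v_l\rangle\big],\\
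{\cal K}(\sigma)&=D(\sigma,\sigma)+\int\big(e_{nn}\sigma^2+2e_{np}\sigma\sigma'+e_{pp}\sigma'^2\big).\nonumber
\end{align}
We use the same letter for a quadratic form and its symmetric bilinear form. A solution is \emph{stable} if $A$ is positive definite on $\ker J$. It is \emph{ghost-free} [18] if $h$ is positive definite on functions that vanish at $r_c$. If the orbitals are nodeless outside the sphere, this excludes states below $\varepsilon_l$ in channel $l$. Indeed, any trial function is a multiple of the orbital plus an inner and an outer part that vanish at $r_c$.

We want to retain the partial waves of the starting pseudopotential. Let ${\cal P}=\bigoplus_l{\cal P}_l$ be a finite-dimensional space of smooth functions with $\bar u_l\in{\cal P}_l$. It may contain, for example, both partial waves per channel of Ref.\ [7]. A \emph{modification} adds to each $U_l$ a symmetric finite-rank operator that has range in $X_c$ and annihilates ${\cal P}_l$. It preserves these partial waves and their scattering properties. We make three assumptions.
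\begin{enumerate}
\item[(i)] The equations are elliptic: $1+4\bar\rho(r)e_{pp}(n,p)$ has a positive lower bound for $r\le r_c$, $n\ge\bar n(r)$ and all $p$.
\item[(ii)] ${\cal K}$ is negative definite on the smooth functions supported in some interval $I\subset(0,r_c)$.
\item[(iii)] No nonzero $\phi\in{\cal P}$ has $A(\phi,v)=0$ for all $v\in\ker J$. Also, $h(\phi)>0$ for every nonzero $\phi\in{\cal P}$ that vanishes at $r_c$.
\end{enumerate}
Assumption (i) is automatic in the LDA. PBE exchange, for instance, can violate it only where the local Fermi wave vector is below $0.105$. It makes $A$, like $h$, the sum of a coercive and a compact form on $H^1$. Assumption (ii) holds on a short interval around any point where $e_{pp}<0$, by the Poincar\'e inequality, and in the LDA around any point where $e_{nn}<0$. The first half of (iii) is a nondegeneracy condition. The second half holds if the starting pseudopotential is ghost-free.

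Solutions near $\bar u$ can be described by shooting. Take as unknowns $\alpha$ the eigenvalues, the projector amplitudes, and the values of the orbitals and Hartree potential at a small radius $r_1$. In $r<r_1$ the linearized Dirichlet problem is coercive, by (i) and the Poincar\'e inequality. The implicit function theorem in H\"older spaces then gives a regular solution that is smooth in $\alpha$. From $r_1$ to $r_c$, (i) lets us write the Kohn--Sham and Poisson equations as a regular first-order system. The condition $z(u)=z$, the definitions of the amplitudes and the electrostatic boundary condition form a square system
\begin{equation}\label{shoot}
{\cal G}(\alpha,z)=0 .
\end{equation}
Null vectors of $\partial_\alpha{\cal G}$ correspond to null vectors of $A$ restricted to $\ker J$. A stable pseudopotential therefore has a smooth $\tilde W$ near $\bar z$, which agrees with $W$ to first order. Its quadratic Taylor term is
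\begin{equation}\label{min}
\tilde W_2(\delta)=\min\{A(v):Jv=\delta\}.
\end{equation}
Let $W_2$ be the quadratic Taylor term of $W$. Our first result is the following.

\begin{quote}\em
Assume (i)--(iii). A stable, ghost-free modification with $\tilde W(z)=W(z)+O(|z-\bar z|^3)$ exists if and only if
\begin{equation}\label{crit}
A(\phi)>W_2(J\phi)\quad\text{for all nonzero }\phi\in{\cal P}.
\end{equation}
\end{quote}

To see that the condition is necessary, note that a modification does not change $A(\phi,\cdot)$. Equation (\ref{min}) gives $\tilde W_2(J\phi)\le A(\phi)$. Equality would make $\phi$ the minimizer, which (iii) excludes. In particular, no stable modification can reduce the second-order error in the direction $J\phi$ below $W_2(J\phi)-A(\phi)$.

For sufficiency put $Q(v)=A(v)-W_2(Jv)$, which is positive definite on ${\cal P}$. We adapt Vanderbilt's idea [6] of choosing the solutions first and the projectors afterwards. Here the chosen functions are self-consistent first-order responses. We first find smooth $x_1,\dots,x_d$ and $f_1,\dots,f_d\in X_c$ such that
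\begin{equation}\label{resp}
Jx_j={\bf e}_j,\qquad Q(v,x_j)=\langle v,f_j\rangle\ \text{ for all }v,\qquad f_j\perp{\cal P},
\end{equation}
where ${\bf e}_j$ are the unit vectors of $\mathbb R^d$.

Integrate $Q(v,x_j)$ by parts. The value $x_j(r_c)$ is prescribed, and by (i) a unique slope makes the boundary term vanish. The Hartree potential and field of $\bar u\cdot x_j$ at $r_c$ are fixed by $Jx_j$. Since the projectors vanish near $r_c$, the requirement $f_j=0$ there is a linear initial value problem. We solve it and extend the solution smoothly inward. It remains to give $\langle\bar u_l,x_{j}\rangle$ and $A(\phi,x_j)$ their required values, with $\phi$ running over a basis of ${\cal P}$. These functionals are linearly independent on $X_c$, since a relation among them would make some $A(\phi,\cdot)$ vanish on $\ker J$. Adding an element of $X_c$ to $x_j$ thus gives Eq.\ (\ref{resp}).

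Next we arrange that the projectors can be Hermitian in each channel. Let $x_j^l$ be the component of $x_j$ in channel $l$, and let $Y$ be the span of ${\cal P}$ and all the $x_j^l$. Put $Z^l_{kj}=Q(x_k^l,x_j)$, with antisymmetric part $\Omega^l$. The symmetry of $Q$ gives $\sum_l\Omega^l=0$. For constants $c,M>0$, define a symmetric matrix $G$ by its $d\times d$ blocks
\begin{equation}
G^{ll}=-M{\bf 1},\qquad G^{ll'}=-c{\bf 1}-(\Omega^l-\Omega^{l'})/m\quad(l\ne l').
\end{equation}
For given $c$, it is negative definite when $M$ is large.

Consider the smooth $\xi$ supported in $I$ such that, for every $l$, the function $\xi/\bar u_l$ in channel $l$ lies in $\ker J$ and is orthogonal to $Y$ for both $h$ and $A$. These are finitely many linear conditions. By (ii), the resulting space contains functions $\xi_j^l$ with $2{\cal K}(\xi_k^l,\xi_j^{l'})=G^{ll'}_{kj}$. Add $w_j^l=\xi_j^l/\bar u_l$ to $x_j^l$. Equation (\ref{resp}) remains true, with new $f_j\in X_c$; the added densities carry no charge and so produce no potential near $r_c$. The matrix $Z^l$ changes by
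\[
h(w_k^l,w_j^l)+\sum_{l'}G^{ll'}_{kj},
\]
whose antisymmetric part is $-\Omega^l$. Hence the new $Z^l$ is symmetric. The new $x_j^l$ are also independent modulo ${\cal P}_l$. Otherwise a nonzero combination of the $w_j^l$ would lie in $Y$, and its density would be ${\cal K}$-orthogonal to itself. From now on $x_j$, $f_j$, $Z^l$ and $Y$ denote the new quantities.

Choose $\beta_j^l\in X_c$ orthogonal to ${\cal P}_l$, with $\langle\beta_k^l,x_j^l\rangle=\delta_{kj}$, and set
\begin{equation}\label{dU}
\delta U_l=-\sum_j\Big(|f_j^l\rangle\langle\beta_j^l|+|\beta_j^l\rangle\langle f_j^l|\Big)+\sum_{kj}Z^l_{kj}|\beta_k^l\rangle\langle\beta_j^l| .
\end{equation}
This operator annihilates ${\cal P}_l$ and sends $x_j^l$ to $-f_j^l$. Every $x_j$ is therefore a null vector of $Q+\delta U$.

We now secure positivity on $Y$. For $v=\phi+\sum_{l,j}t_j^lx_j^l$ we have $\delta U(v)=-\sum_lt^l\cdot Z^lt^l$. The terms $h(w_k^l,w_j^l)$ cancel, and substitution gives
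\begin{align}
(Q+\delta U)(v)&=Q_0(\phi,t)+c\sum_{l<l'}|t^l-t^{l'}|^2,\label{pos1}\\
(h+\delta U)(v)&=h_0(\phi,t)+\big[M+(m-1)c\big]\sum_l|t^l|^2 .\label{pos2}
\end{align}
The forms $Q_0$ and $h_0$, and the map $(\phi,t)\mapsto Jv$, do not depend on $c$ or $M$. In finite dimensions, a form that is positive definite on the kernel of a nonnegative form becomes positive definite when a large multiple of the latter is added.

If all $t^l$ equal one vector $t$, then (\ref{pos1}) equals $Q(\phi)$, and $Jv=0$ forces $t=-J\phi$. By Eq.\ (\ref{crit}), the form (\ref{pos1}) is thus positive definite on $Y\cap\ker J$ for large $c$. Fix such a $c$. By the second half of (iii), a large $M$ then makes (\ref{pos2}) positive definite on the elements of $Y$ that vanish at $r_c$.

To remove the restriction to $Y$, take single-channel functions $\gamma_i\in X_c$ whose span is dense in the $L^2$ orthogonal complement of $Y$. Add the further modification $\nu\sum_{i\le\nu}|\gamma_i\rangle\langle\gamma_i|$. Suppose stability failed for arbitrarily large $\nu$, on vectors $v_\nu\in\ker J$ of unit $H^1$ norm. A weak limit $v$ is orthogonal to all $\gamma_i$, so it lies in $Y\cap\ker J$. Lower semicontinuity gives $(Q+\delta U)(v)\le0$, so $v=0$. The compact part of the form then tends to zero while its coercive part does not, a contradiction. The same argument for $h$ excludes ghosts. Finally, the $x_j$ are still null vectors of the modified $Q$. The minimum in Eq.\ (\ref{min}) is therefore attained at $\sum_j\delta_jx_j$ and equals $W_2(\delta)$. This proves the first result.

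By Eq.\ (\ref{glue}), one such modification gives the exact self-consistent hardness and radial susceptibilities in every nondegenerate environment that produces $\bar z$. If the reference is the all-electron Wigner--Seitz cell at equilibrium, it gives the equilibrium radius and the bulk modulus of that cell exactly, core relaxation included.

The role of the partial core is clearest when ${\cal P}_l$ is spanned by $\bar u_l$. For $\phi=(c_l\bar u_l)_l$, both sides of Eq.\ (\ref{crit}) contain the boundary term $\frac12\sum_lc_l^2g_l\bar b_l$. After it is cancelled, the condition is the $m\times m$ inequality
\begin{equation}\label{teter}
K>\eta,\qquad K_{ll'}={\cal K}(\bar u_l^2,\bar u_{l'}^2).
\end{equation}
Here $\eta$ is the Hessian of $\kappa\mapsto W\big((\sqrt{\kappa_l}\,\bar b_l,\kappa_l\bar q_l)_l\big)$ at $\kappa_l=1$, and $K$ is the frozen-orbital hardness of the pseudo sphere. Thus the core need not be tuned to an equality, as in Ref.\ [8]. It only has to raise $K$ above $\eta$. Conversely, if Eq.\ (\ref{teter}) fails without a core, no projectors can replace the core for those orbitals.

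To go further we use the high-density form of the GGA. We assume that
\begin{equation}\label{gga}
\begin{gathered}
e(n,p)=-n^{4/3}F(p/n^{4/3})+e^c(n,p),\qquad |F^{(j)}(s)|\le C_j(1+|s|)^{-j},\\
|\partial_n^i\partial_p^je^c|\le C_{ij}\,n^{7/6-i}(n^{7/6}+|p|)^{-j},
\end{gathered}
\end{equation}
for all $i,j\ge0$ and for $n$ bounded away from zero. The function $F$ is smooth, even and not constant. For every even $j\ge2$, $F^{(j)}$ then takes both signs on $s>0$, because its integral there is zero and $F$ is not a polynomial.

Both PBE and PW91 have this form. For their exchange factors the bounds follow by differentiation. Their common logarithmic correlation term can be rearranged as
\[
n\epsilon_c+\gamma n\big[\ln(1+x^2+\theta x^4)-\ln(1+\theta x^2+\theta^2x^4)\big].
\]
Here $\gamma$ is a positive constant, $\epsilon_c(n)$ is the uniform-gas correlation energy, $\theta=\exp(\epsilon_c/\gamma)$, and $x$ is a constant times $p\,n^{-7/6}(1-\theta)^{-1/2}$. Each of the two polynomials $P$ obeys $|(\theta\partial_\theta)^i\partial_x^jP|\le CP(1+|x|)^{-j}$, uniformly in $0<\theta<1$. Moreover, $(n\partial_n)^i\epsilon_c$ is bounded for $i\ge1$, $1-\theta$ is bounded below, and the whole term is at most $n|\epsilon_c|=O(n\ln n)$ in size. These facts give the bounds on $e^c$. PW91 has a further term: $n^{4/3}s^2$ times a Gaussian in $s=p/n^{4/3}$ times a bounded rational function of $n^{-1/3}$. Its high-density limit goes into $F$ and the remainder into $e^c$.

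Under Eq.\ (\ref{gga}), the second derivatives of $e$ are bounded and tend to zero as $n\to\infty$, uniformly in $p$. A core that is large except in a thin layer at $r_c$ therefore brings $K$ arbitrarily close to the Coulomb matrix $D(\bar u_l^2,\bar u_{l'}^2)$. This leads to our second result.

\begin{quote}\em
Assume Eq.\ (\ref{gga}), and assume the inequality in (i) at the single radius $r_c$. Then there are nodeless reference orbitals and a partial core for which (i)--(iii) and Eq.\ (\ref{teter}) all hold, with ${\cal P}_l$ spanned by $\bar u_l$.
\end{quote}

Keep the orbitals unchanged near $r_c$. Further in, let $\bar u_l^2$ be a fixed nodeless background, proportional to $r^{2l}$ on some interval $I_1$, plus a bump $\ell^{-3}\chi_l(r/\ell)$ that carries the remaining charge. The $\chi_l$ have disjoint supports. The Coulomb matrix of the bumps is $1/\ell$ times a fixed positive definite matrix, so the full Coulomb matrix exceeds $\eta$ for small $\ell$. A term of the form (\ref{dU}), with one $f$ and one $\beta$ per channel, makes these orbitals stationary.

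Now take $\bar n$ of order $N$ outside a thin layer at $r_c$, and no smaller than before inside that layer. For large $N$ this gives (i) and Eq.\ (\ref{teter}). At one point let $\bar n=N$ and $\bar n'=sN^{4/3}$, with $s>0$ and $F''(s)>0$. There $e_{pp}=-N^{-4/3}F''(s)+O(N^{-3/2})<0$, which gives (ii). Make $\bar n$ constant on $I_1$. A violation of the first half of (iii) would mean that some $\sigma=\sum_lc_l\bar u_l^2$ induces a constant potential. Taking the Laplacian on $I_1$ gives
\[
-4\pi\sigma+e_{nn}\Delta\sigma-e_{pp}\Delta^2\sigma=0,
\]
which has no nonzero polynomial solution. The second half of (iii) is vacuous. This proves the second result.

Our third result uses the gradient dependence to remove the error beyond second order.

\begin{quote}\em
Assume (i)--(iii) and Eqs.\ (\ref{crit}) and (\ref{gga}). There is a closed ball ${\cal N}$ centered at $\bar z$ with the following property. For every integer $k\ge2$ and every $\epsilon>0$, a modification together with a smooth increase of $\tilde n_c$ on a shell of thickness less than $\epsilon$ gives a branch of stable, ghost-free solutions over ${\cal N}$, passing through $\bar u$, with
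\begin{equation}\label{unif}
\|\tilde W-W\|_{C^k({\cal N})}<\epsilon .
\end{equation}
\end{quote}

The ball does not depend on $k$ or $\epsilon$. The condition is again sharp, apart from the case of equality. Raising the core on a thin shell changes $A(\phi)$ by an amount of the order of the thickness, so Eq.\ (\ref{unif}) for all $\epsilon$ forces $A(\phi)\ge W_2(J\phi)$.

For the proof we start from the pseudopotential of the first result. We find a nonlinear term that would make it exact, expand that term in copies of $F$, and let the partial core generate those copies.

Choose $r_*<r_c$ so close to $r_c$ that all projectors and all $\beta_j^0$ vanish near it. Define the vectors
\begin{equation}
t(u)=\big(\langle\beta_j^0,u_0\rangle\big)_{j=1}^d,\qquad \tau(u)=2u_0(r_*)\,t(u).
\end{equation}
Let $E(z,\mu)$ be the stationary value of ${\cal E}+\mu\cdot\tau$ at given $z$. It is smooth near $(\bar z,0)$ by Eq.\ (\ref{shoot}); the new term adds only a force along the $\beta_j^0$ and a jump of momentum at $r_*$. We have $\partial_\mu E=\tau$. Since the first-order responses are the $x_j$, the matrix $\partial_z\partial_\mu E(\bar z,0)$ equals $2\bar u_0(r_*){\bf 1}$.

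The equation $\partial_zE(z,\mu)=\nabla W(z)$ therefore has a smooth solution $\mu(z)$, and $\mu(z)=O(|z-\bar z|^2)$ by the first result. The map $T(z)=\partial_\mu E(z,\mu(z))$ is then a local diffeomorphism with $T(\bar z)=0$. On a small closed ball ${\cal T}$ about $0$, define $\Phi$ by
\begin{equation}
\Phi(T(z))=W(z)-E(z,\mu(z))+\mu(z)\cdot T(z).
\end{equation}
Differentiation gives $\nabla\Phi(T(z))=\mu(z)$. Hence $\Phi=O(|\tau|^3)$, and ${\cal E}+\Phi(\tau)$ has stationary value exactly $W(z)$. Its shooting system ${\cal G}_\Phi$, in which we count $t$ and its conjugate force among the unknowns, has an invertible Jacobian at the reference. Choose ${\cal N}$ so small that this persists on ${\cal N}$ and that $T({\cal N})$ lies in the interior of ${\cal T}$. The further smallness conditions below also depend only on ${\cal E}$ and $\Phi$.

Next we claim that $\Phi$ can be approximated in $C^{k+2}({\cal T})$ by finite sums
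\begin{equation}
\Psi=\sum_ia_i\Lambda_{s_i,\zeta_i},\qquad
\Lambda_{s,\zeta}(\tau)=-F(s+\zeta\cdot\tau)+F(s)+F'(s)\,\zeta\cdot\tau,
\end{equation}
with $a_i>0$, $s_i>0$ and $|\zeta_i\cdot\tau|\le s_i/2$ on ${\cal T}$. The argument is the one used for neural networks in Ref.\ [19], adapted to positive weights. Let $j\ge2$, and suppose the closed cone of such sums contains $\pm(\zeta\cdot\tau)^i$ for $2\le i<j$. Use these powers to cancel the lower Taylor terms of $\ell^{-j}\Lambda_{s,\ell\zeta}$, and let $\ell\to0$. The cone then contains $-F^{(j)}(s)(\zeta\cdot\tau)^j$. Both signs occur, by the choice of $s$ for even $j$ and of $\zeta$ for odd $j$. Powers of linear forms span the homogeneous polynomials, so the cone contains every polynomial without constant or linear term. This proves the claim.

Fix such a $\Psi$ and let $N$ be large. Near $r_*$ take adjacent shells $I_i$ of volume $a_iN^{-4/3}$. In each take a smoothed sawtooth $\omega_i$ of compact support. We require $|\omega_i|\le N^{-3}$ and $|\omega_i'|\le1$, with $|\omega_i'|=1$ outside a fraction $1/N$ of $I_i$. Raise the core so that
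\begin{equation}
\bar n=N+N^{4/3}s_i\,\omega_i\quad\text{on }I_i .
\end{equation}
Join this smoothly to the old density on two ramps of width $N^{-4/3}$, staying between the old density and $2N$.

In the $s$ channel put
\begin{equation}
y=N^{4/3}\sum_i\zeta_i\,\omega_i,\qquad Sv=y\cdot t(v).
\end{equation}
Then $S^2=0$, $S$ annihilates ${\cal P}_0$, and $y=O(N^{-5/3})$. Let $\Pi$ be a fixed projection on ${\cal P}_0$ whose dual functions lie in $X_c$; we may assume that these also vanish near $r_*$. Replace $H_0$ by
\begin{equation}
H_0^{\rm new}(v)=H_0(v-Sv)+2H_0(\Pi v,Sv).
\end{equation}
The difference from $H_0$ has finite rank and projectors in $X_c$. Its bilinear form vanishes when one argument lies in ${\cal P}_0$. It is thus a modification, and $\bar u$ remains an exact solution.

Substitute $u=\chi+S\chi$. The new form becomes $H_0(\chi_0)+2H_0(\Pi\chi_0,S\chi_0)$, whose second term is $O(y)$ after an integration by parts. The substitution also changes the norms and the Hartree energy by $O(y)$. Only the effect on $R$ survives. On $I_i$ the total density and its slope are
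\begin{equation}\label{np}
n=N+O(1),\qquad p=N^{4/3}\omega_i'\,\big(s_i+2\chi_0\,\zeta_i\cdot t\big)+O(1).
\end{equation}
We regard these as functions of $(\chi,\chi',t)$ in a bounded set on which $2\chi_0t\in{\cal T}$. Every derivative of $n$ is $O(1)$. Every derivative of $p$ is $O(1+|p|)$, because the bracket in Eq.\ (\ref{np}) is at least $s_i/2$. Equation (\ref{gga}) now gives three estimates, each valid with all derivatives in $(\chi,\chi',t)$.
\begin{enumerate}
\item[(a)] On the ramps, where $y=0$, we have $R=O(N^{1/3})$.
\item[(b)] On $I_i$, $N^{-4/3}R$ is bounded, and the part due to $e^c$ is $O(N^{-1/6})$. Where $|\omega_i'|=1$, it converges to $\Lambda_{s_i,\zeta_i}(2\chi_0t)$, since $F$ is even.
\item[(c)] On the ramps and the $I_i$, $R_p=e_p(n,p)-e_p(\bar n,\bar n')$ is bounded.
\end{enumerate}

The momenta are $\pi_l=\chi_l'+2u_lR_p$, and $\partial\pi/\partial\chi'={\bf 1}+4e_{pp}(n,p)\,uu^T$. By (i) and the bounds on $e_{pp}$ and $e_{npp}$, this matrix is uniformly positive when $\chi$ lies in a fixed neighborhood of $\bar u$. With (c), it follows that $\chi'$ is a function of $(\chi,\pi,t)$ whose derivatives are bounded on bounded sets, uniformly in $N$.

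Use $N^{4/3}$ times the volume as the independent variable across the shell. By (a) and (b), the right-hand sides of the first-order system converge, in $L^1$ of this variable and in $C^k$ of the others. In the limit $\chi$ is constant across the shell. The quantity $4\pi r^2\pi_0$ jumps by $\partial_{\chi_0}\Psi(2\chi_0t)$, and the force conjugate to $t$ acquires the term $\partial_t\Psi(2\chi_0t)$. These are the equations for ${\cal E}+\Psi(\tau)$.

By Gronwall's inequality, the shooting system of the new pseudopotential converges in $C^k$ to ${\cal G}_\Psi$ as $N\to\infty$. In turn, ${\cal G}_\Psi$ is as close as we wish to ${\cal G}_\Phi$. The nondegenerate zeros of ${\cal G}_\Phi$ over the compact set ${\cal N}$ therefore persist and converge in $C^k$. By local uniqueness, the solution at $\bar z$ is $\bar u$. The eigenvalues and the momenta at $r_c$, which make up $\nabla\tilde W$, converge in $C^k$ to $\nabla W$. This gives Eq.\ (\ref{unif}).

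It remains to check stability and the absence of ghosts. Write variations as $v=w+Sw$. By Eq.\ (\ref{gga}), the new second variation at $\bar u$ is
\[
A(w)+2\bar u_0(r_*)^2\,t(w)\cdot\nabla^2\Psi(0)\,t(w)+o(1)\|w\|_{H^1}^2,
\]
except that on the shrinking shell its leading coefficient is replaced by another uniformly positive one. The cross terms between $w'$ and $t(w)$ are included in the $o(1)$, because $e_{pp}y'$ is bounded and the volume of the shell tends to zero. Since $\nabla^2\Phi(0)=0$, the matrix $\nabla^2\Psi(0)$ is as small as we wish. The weak-limit argument used for the $\gamma_i$ then gives stability at $\bar z$. Along the branch the second variation is continuous, elliptic and nondegenerate, so it stays positive throughout ${\cal N}$.

At a point $z\in{\cal N}$, the screened Hamiltonian minus the eigenvalue has the form
\[
h(w)+2w_0(r_*)\,t(w)\cdot\nabla\Psi(\tau)+\big[O(|z-\bar z|)+o(1)\big]\|w\|_{H^1}^2 .
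\]
The middle term is the limit of $\int R_p\,2v_0\,y'\cdot t(w)$. The other contributions of the shell vanish by (c) and the bound $\partial R/\partial\sigma=O(N^{1/3})$. For small ${\cal N}$ and $\Psi$ close to $\Phi$, the coercivity of $h$ on functions vanishing at $r_c$ is preserved. This completes the proof of the third result.

In conclusion, the accuracy attainable in spherical environments with given partial waves and a given partial core is decided by the matrix inequality (\ref{crit}). When it holds, finitely many projectors make the self-consistent energy exact through second order, including the relaxation of a confined core. With PW91 or PBE, a change of the core on a thin shell and further projectors then make the remaining error arbitrarily small over a fixed range. When the inequality is strictly reversed in some direction, a definite second-order error survives every stable choice of projectors that preserves the partial waves.

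Two questions separate these results from routine use in solids. First, we have treated spherical, unpolarized densities with one radial function per channel. Nonspherical fields and occupied bands of finite width are not covered, and Ref.\ [12] found no clear correlation between fitted hardness and accuracy in crystals. Second, we have not bounded the plane-wave cutoff. The first and third results preserve the reference orbitals, however soft they are, but the added projectors need not be soft. The orbitals of the second result may be hard, and the shell of the third acquires finer structure as $\epsilon$ decreases. The parts closest to practice are the test (\ref{teter}), which needs only radial integrals and one all-electron linear response calculation, and the projectors (\ref{dU}), whose remaining freedom could be used to optimize softness. We have not tested either numerically.

\section*{References}

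\noindent[1] Y.-M. Juan, E. Kaxiras, and R.G. Gordon, {\em Phys. Rev. B} {\bf 51}, 9521 (1995); arXiv:cond-mat/9502050.

\noindent[2] S.G. Louie, S. Froyen, and M.L. Cohen, {\em Phys. Rev. B} {\bf 26}, 1738 (1982).

\noindent[3] M. Fuchs, M. Bockstedte, E. Pehlke, and M. Scheffler, {\em Phys. Rev. B} {\bf 57}, 2134 (1998).

\noindent[4] D.R. Hamann, M. Schl\"uter, and C. Chiang, {\em Phys. Rev. Lett.} {\bf 43}, 1494 (1979).

\noindent[5] E.L. Shirley, D.C. Allan, R.M. Martin, and J.D. Joannopoulos, {\em Phys. Rev. B} {\bf 40}, 3652 (1989).

\noindent[6] D. Vanderbilt, {\em Phys. Rev. B} {\bf 41}, 7892 (1990).

\noindent[7] D.R. Hamann, {\em Phys. Rev. B} {\bf 88}, 085117 (2013).

\noindent[8] M. Teter, {\em Phys. Rev. B} {\bf 48}, 5031 (1993).

\noindent[9] A. Filippetti, D. Vanderbilt, W. Zhong, Y. Cai, and G.B. Bachelet, {\em Phys. Rev. B} {\bf 52}, 11793 (1995).

\noindent[10] A. Filippetti, A. Satta, D. Vanderbilt, and W. Zhong, {\em Int. J. Quantum Chem.} {\bf 61}, 421 (1997); N.J. Ramer and A.M. Rappe, {\em Phys. Rev. B} {\bf 59}, 12471 (1999).

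\noindent[11] A. Willand et al., {\em J. Chem. Phys.} {\bf 138}, 104109 (2013).

\noindent[12] M.J. van Setten et al., {\em Comput. Phys. Commun.} {\bf 226}, 39 (2018).

\noindent[13] E. Canc\`es and N. Mourad, {\em Commun. Math. Sci.} {\bf 14}, 1315 (2016).

\noindent[14] P.E. Bl\"ochl, {\em Phys. Rev. B} {\bf 50}, 17953 (1994); M. Marsman and G. Kresse, {\em J. Chem. Phys.} {\bf 125}, 104101 (2006).

\noindent[15] J.P. Perdew et al., {\em Phys. Rev. B} {\bf 46}, 6671 (1992).

\noindent[16] J.P. Perdew, K. Burke, and M. Ernzerhof, {\em Phys. Rev. Lett.} {\bf 77}, 3865 (1996).

\noindent[17] O.K. Andersen, {\em Phys. Rev. B} {\bf 12}, 3060 (1975).

\noindent[18] X. Gonze, R. Stumpf, and M. Scheffler, {\em Phys. Rev. B} {\bf 44}, 8503 (1991).

\noindent[19] M. Leshno, V.Ya. Lin, A. Pinkus, and S. Schocken, {\em Neural Networks} {\bf 6}, 861 (1993).

\end{document}
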